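\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\hK}{\widehat K}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\vac}[1]{|#1\rangle}
\newcommand{\bo}{b^\circ}
\newcommand{\vo}{v^\circ}

\title{Simple crystals and $q$-deformed Fock spaces}
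\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-infinite wedge construction of $q$-deformed Fock spaces is known for
modules of a quantum affine algebra that have both a perfect crystal and a
global base. We carry it out, over $\Q((q))$, for a module with a simple crystal
base and any periodic vacuum for which the character is defined. This covers
all perfect crystals, and all Kirillov--Reshetikhin modules of nonexceptional
type, perfect or not. For every perfect crystal we show that the construction
is defined over $\Q(q)$, and we compute the commutators of the bosons by a
single formula in the denominators of two R-matrices.
\end{abstract}

\maketitle

\section{Introduction}

Stern \cite{S} realized the level one Fock spaces of
$U_q(\widehat{\mathfrak{sl}}_n)$ by semi-infinite $q$-wedges, and in \cite{KMS}
these spaces were split into an irreducible module and a bosonic factor.
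Kashiwara, Miwa, Petersen and Yung \cite{KMPY} turned this into a general
construction. Its input is a finite-dimensional $U'_q(\g)$-module $V$ with a
perfect crystal base (P) and a global base (G), subject to three further
conditions (D), (L), (R). Its output is a $U_q(\g)$-module $\F_m$ with a base of
normally ordered wedges and an action of bosons $B_n$, such that
\[
\F_m\simeq V(\lambda_m)\otimes\Q[B_{-1},B_{-2},\dots],\qquad
[B_n,B_{-n}]=\gamma_n .
\]
The constants $\gamma_n$ were computed in \cite{KMPY} for six families, one at
a time.

Kashiwara \cite[\S12]{K2} later deduced (D), (L) and (R) from (P) and (G). As
far as we know this is still the most general form of the theorem; it is the one
used, for instance, in \cite{La}. Both remaining conditions are restrictive.
Kirillov--Reshetikhin (KR) modules of nonexceptional type have crystal bases
\cite{OS}, but we know of no general construction of global bases for them, and
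infinitely many of them are not perfect \cite{FOS}. Path spaces of non-perfect
crystals were studied as crystals in \cite{HKKOT}, and a Fock space of type
$C^{(1)}_n$ was defined by combinatorial formulas in \cite{P}.

In this paper we remove (P) and (G).

\subsection{Fock representations}
Let $V$ have a simple crystal base $(L,B)$. We call a periodic normally ordered
sequence $(\bo_k)_{k\in\Z}$ in $B_\aff$ a \emph{ground state sequence} if only
finitely many normally ordered sequences with this tail have degree below any
given bound (\S\ref{s:ground}). This just says that the character of the Fock
space is defined. Let $\hF_m$ be the $q$-adic completion, weight by weight, of
the space $\F_m$ of \cite{KMPY}. Let $\PP_m$ be the crystal of sequences
$(b_m,b_{m+1},\dots)$ with the given tail in which every adjacent pair has
energy $1$.

\begin{main}\label{A}
For every ground state sequence the following hold.
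\begin{enumerate}
\item The normally ordered wedges form a base of $\hF_m$ over $\Q((q))$.
\item The semi-infinite coproduct converges and makes $\hF_m$ an integrable
$U_q(\g)$-module. The normally ordered wedges give a crystal base.
\item The bosons converge, commute with $U'_q(\g)$, and satisfy
$[B_n,B_{n'}]=\delta_{n+n',0}\gamma_n$ with $\gamma_n\in n+q\Q[[q]]$. Moreover
\[
\hF_m\simeq\Bigl(\bigoplus_{p}V(\wt p)\Bigr)\otimes\Q((q))[B_{-1},B_{-2},\dots],
\]
where $p$ runs over the highest weight elements of $\PP_m$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
If $B$ is perfect, every ground state sequence in the sense of \cite{KMPY} is
one in our sense. Every KR module of nonexceptional type has a ground state
sequence.
\end{main}

\subsection{The commutators of the bosons}
Let $V^\vee$ be the module with the dual crystal (\S\ref{s:dual}). Write the
denominators of the normalized R-matrices as
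\[
d_{VV}(w)=\prod_j(1-c_jw),\qquad d_{VV^\vee}(w)=\prod_j(1-c^\vee_jw).
\]
Put $\xi=\prod_{i\in I}(-q_i)^{a_i}$, where $\delta=\sum a_i\alpha_i$.

\begin{main}\label{C}
Assume \emph{(P)} and nothing else. Then for $n>0$
\[
\frac n{\gamma_n}=1-\frac{\sum_jc_j^{\,n}-\xi^n\sum_j(c_j^\vee)^n}{1-\xi^{2n}} .
\]
Furthermore, the normally ordered wedges form a $\Q(q)$-base of the uncompleted
space $\F_m$, and $\F_m\simeq V(\lambda_m)\otimes\Q[B_{-1},B_{-2},\dots]$.
\end{main}

This formula contains all the computations of $\gamma_n$ in \cite{KMS,KMPY}. It
also shows that $\gamma_n$ does not depend on the ground state sequence.

\subsection{Methods and remaining questions}
We never straighten a wedge explicitly, and this is what makes the global base
unnecessary. A norm estimate on extremal vectors locates the poles of the
R-matrix. Vertex operators for $U_q(\mathfrak{sl}_2)$ then produce the actions of
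the $e_i$ and $f_i$, one index at a time. For Theorem~\ref{C} we use the
inversion relation method of solvable lattice models \cite{Ba}. The analyticity
that this method usually assumes is proved here, $q$-adically.

Three points are not settled. We do not know whether every simple crystal base
has a ground state sequence; Proposition~\ref{crit} gives a finite test that is
sufficient. For non-perfect $B$ we neither evaluate $\gamma_n$ nor descend to
$\Q(q)$. Finally, in the finite wedge spaces we prove only that the normally
ordered wedges are linearly independent and span a $q$-adically dense subspace.

Section 2 fixes the notation, and Section 3 treats the R-matrix and finite
wedges. Sections 4, 5 and 6 prove Theorems \ref{A}, \ref{B} and \ref{C}
respectively. Examples are given at the end of Section 6.

\section{Preliminary}

\subsection{Notations}
We follow \cite[\S2, \S5.1]{KMPY}. In particular $\g$ is affine,
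$(\alpha_i,\alpha_i)\in2\Z_{>0}$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $a_0=1$.
The coproduct is
\[
e_i\mapsto e_i\otimes1+t_i^{-1}\otimes e_i,\qquad
f_i\mapsto f_i\otimes t_i+1\otimes f_i .
\]
On $b\otimes b'$, the operator $\te_i$ acts on $b$ if
$\varepsilon_i(b)>\varphi_i(b')$, and $\tf_i$ acts on $b$ if
$\varepsilon_i(b)\ge\varphi_i(b')$. Otherwise they act on $b'$.

Put $K=\Q(q)$ and $\hK=\Q((q))$, and let $A\subset K$ be the local ring at
$q=0$. We use the $q$-adic absolute value, with $|q|<1$. A lattice defines a norm
for which it is the unit ball. Fix a linear form $\hgt:P\to\Q$ with
$\hgt\alpha_i=1$ for all $i$, and write $\hgt b=\hgt(\wt b)$. A level zero
weight is called dominant if it is so for $I\setminus\{0\}$.

\subsection{Simple crystals}
Our standing assumption on a finite-dimensional integrable module $V$ is the
following.
\begin{description}
\item[(S)] $V$ has a crystal base $(L,B)$ and a dominant weight $\lambda^\circ$
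of multiplicity one, such that the weights of $B$ lie in the convex hull of
$W\lambda^\circ$ and the extremal elements of $B$ have weights in
$W\lambda^\circ$.
\end{description}
Such crystals are called simple. They are connected, and tensor products of
simple crystals are simple \cite[Lemmas 1.9, 1.10]{AK}. We write $u$ for the
vector of weight $\lambda^\circ$, in whichever module is being considered. Our
arguments are unchanged if $B$ is a base only up to signs (a crystal
pseudobase).

On $V_\aff=V[z^{\pm1}]$ the generators $e_0,f_0$ act by $ze_0,z^{-1}f_0$. Put
$V_a=V_\aff/(z-a)V_\aff$. Choose \emph{arbitrary} weight vectors
$G(b)\in L_\aff$ lifting the $b\in B_\aff$, with $G(zb)=zG(b)$.

Condition (P) implies (S). Indeed, a perfect crystal has an energy function $H$
\cite[\S3.2]{KMPY}. If $b$ is extremal of dominant weight $\nu$, then
$u\otimes b$ is extremal. A translation by $\eta$ that fixes $u$ and $b$ in $B$
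changes $H(u\otimes b)$ by $\pm(\eta,\lambda^\circ-\nu)$. Since $H$ is constant
on connected components, $\nu=\lambda^\circ$.

\section{Wedge products}

\subsection{Poles of the R-matrix}
For modules with a global base, the theorem of this subsection is contained in
\cite[Theorem 9.2]{K2}. The idea of following extremal vectors along a reduced
word appears in \cite{AK,C}. We combine it with the following estimate.

\begin{lemma}\label{sl2}
Let $M,M'$ be finite-dimensional $U_q(\mathfrak{sl}_2)$-modules with crystal
lattices, and let $y\in M\otimes M'$ be a highest weight vector of weight $n$.
Let $y_+$ and $y_-$ be the components of $y$ whose first factor has the largest
and the smallest weight occurring, say $k_+$ and $k_-$. Then the extreme weights
of the first factor in $y^*=f^{(n)}y$ are $-k_+$ and $-k_-$. The corresponding
components satisfy
\[
\|y^*_+\|\ge\|y_+\|,\qquad \|y^*_-\|\le\|y_-\|.
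\]
\end{lemma}

\begin{proof}
The modules $M,M'$ are orthogonal sums of irreducible ones, so we may assume
that they are irreducible. Then the first factor of $y_+$ and the second factor
of $y_-$ are highest weight vectors. The first factor of $y^*_+$ and the second
factor of $y^*_-$ are lowest weight vectors. The tensor product rule gives
$\|y\|=\|y_-\|$ and $\|y^*\|=\|y^*_+\|$. Finally $\|y^*\|=\|y\|$, since
$y^*=\tf^ny$.
\end{proof}

\begin{theorem}\label{cocyc}
Let $X,Y$ satisfy \emph{(S)}, and let $a,b\ne0$ be algebraic over $\hK$ with
$|a|\le|b|$. Then every nonzero submodule $M$ of $X_a\otimes Y_b$ contains
$u\otimes u$.
\end{theorem}

\begin{proof}
We work over an algebraic closure of $\hK$. Let $\nu$ be a dominant weight of
$M$ of maximal length. The nonzero vectors of $M_\nu$ are extremal. Choose a
translation $t\in W$, acting on level zero weights by
$\mu\mapsto\mu-(\eta,\mu)\delta$, where $\eta$ is regular dominant and
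$(\eta,\cdot)$ separates the weights of $X$. Let $t=s_{i_r}\cdots s_{i_1}$ be
reduced and put $w_k=s_{i_k}\cdots s_{i_1}$. The inversions of $t$ pair
positively with $\eta$, so
\[
(w_{k-1}\eta,\alpha_{i_k})>0,\qquad (w_{k-1}\nu,\alpha_{i_k})\ge0 .
\]
Thus $e_{i_k}$ kills $M_{w_{k-1}\nu}$, and a divided power of $f_{i_k}$ maps this
space isomorphically onto $M_{w_k\nu}$. The composite of these maps is an
automorphism of $M_\nu$. Let $y$ be an eigenvector, with eigenvalue $c$.

Each lift $\hat\mu\in P$ of a weight $\mu$ of $X$ defines a norm on
$(X_a)_\mu\simeq(X_\aff)_{\hat\mu}$. Replacing $\hat\mu$ by $\hat\mu-k\delta$
multiplies this norm by $|a|^k$. Along a line $\hat\mu+\Z\alpha_i$ these norms
come from a crystal lattice for $e_i,f_i$. The same holds for $Y_b$.

Among the $\mu$ for which $y$ has a nonzero component in
$X_\mu\otimes Y_{\nu-\mu}$, let $\mu_+$ maximize and $\mu_-$ minimize
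$(\eta,\mu)$. Apply Lemma~\ref{sl2} at each of the $r$ steps, moving the lifts of
the weights by $w_k$. After $k$ steps the extreme components with respect to
$w_k\eta$ lie at $w_k\mu_\pm$. The norm of the first does not decrease, and that
of the second does not increase. For $k=r$ this gives
\[
|c|\,|a|^{(\eta,\mu_+)}|b|^{(\eta,\nu-\mu_+)}\ \ge\ 1\ \ge\
|c|\,|a|^{(\eta,\mu_-)}|b|^{(\eta,\nu-\mu_-)} .
\]
So $|a/b|^{(\eta,\mu_+-\mu_-)}\ge1$. Hence $|a|=|b|$ or $\mu_+=\mu_-$.

If $|a|=|b|$, a common twist reduces us to $|a|=|b|=1$. Then $X_a\otimes Y_b$ has
a crystal lattice, and the Kashiwara operators act on its reduction by the tensor
product rule, up to nonzero scalars. The reduction of the normalized extremal
vector $y$ is a combination of extremal elements of the tensor product crystal.
This crystal is simple, so $\nu=\wt(u\otimes u)$, as required.

If $\mu_+=\mu_-$, then $y$ lies in a single product of weight spaces. Such a
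vector is killed by $e_i$ (or $f_i$) only if it is killed by the action of $e_i$
(or $f_i$) on each factor. Its reflection by $s_i$ then lies again in a single
product of weight spaces. By induction on the length in $W$, the vector $y$ is
also extremal in $X_1\otimes Y_1$, and the previous paragraph applies.
\end{proof}

Taking $Y$ trivial, and using that $B$ is connected, we see that (S) implies
irreducibility. So there is a normalized R-matrix
\[
R_{XY}(w):X_x\otimes Y_y\to Y_y\otimes X_x,\qquad w=y/x,\qquad
u\otimes u\mapsto u\otimes u
\]
(see \cite[Appendix A]{AK}, \cite[\S8]{K2}). It is rational in $w$, unique up to
a scalar function among intertwiners, and satisfies $R_{YX}R_{XY}=1$ and the
Yang--Baxter equation. Let $d_{XY}(w)$ be its least denominator over
$K[w^{\pm1}]$, normalized as a polynomial with $d_{XY}(0)=1$. The Laurent
polynomial matrix $\tilde R_{XY}=d_{XY}R_{XY}$ vanishes at no $w\ne0$.

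\begin{corollary}\label{poles}
We have $d_{XY}\in1+qA[w]$ and $R_{VV}(1)=1$.
\end{corollary}

\begin{proof}
At a zero of $d_{XY}$, the image of $\tilde R_{XY}$ is a nonzero submodule of
$Y_y\otimes X_x$ without $u\otimes u$. Hence $|w|>1$ there. The image of
$R_{VV}(1)-1$ does not contain $u\otimes u$ either, so it is zero.
\end{proof}

\subsection{Energy function}
Regard $\tilde R_{VV}$ as an operator on $V_\aff^{\otimes2}$ that interchanges
$z_1=z\otimes1$ and $z_2=1\otimes z$. Since $B\otimes B$ is connected,
$B_\aff\otimes B_\aff$ is generated under the Kashiwara operators by the elements
$z^ju\otimes z^ku$.

Let $n$ be minimal such that $q^n\tilde R_{VV}$ preserves $L_\aff^{\otimes2}$.
The reduction of this operator is nonzero and commutes with the Kashiwara
operators, so it is nonzero on $u\otimes u$. By Corollary~\ref{poles} this forces
$n=0$. Thus $R=R_{VV}$ acts on the $q$-adic completion of $L_\aff^{\otimes2}$,
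and
\begin{equation}\label{RH}
R(b\otimes b')\equiv z^{H}b\otimes z^{-H}b'\pmod q,\qquad H=H(b\otimes b').
\end{equation}
Here $H$ is constant on connected components, $H(u\otimes u)=0$, and
$H(z^jb\otimes z^kb')=H(b\otimes b')-j+k$. A sequence in $B_\aff$ is
\emph{normally ordered} if $H>0$ on all adjacent pairs. The Kashiwara operators
on a multiple tensor product preserve $H$ on each adjacent pair.

\subsection{Wedge products}
As in \cite{KMPY}, put
\[
N=U_q(\g)[(z_1z_2)^{\pm1},z_1+z_2](u\otimes u),\qquad
\bw^r=V_\aff^{\otimes r}/N_r,
\]
where $N_r$ is the sum of the copies of $N$ in adjacent positions. Let
$L(\bw^r)$ be the image of $L_\aff^{\otimes r}$.

Given a sequence $(x_1,\dots,x_r)$ in $B$, choose lifts $\tilde x_k\in B_\aff$
with $H(\tilde x_k\otimes\tilde x_{k+1})=0$. Every lift of the sequence has the
form $(z^{n_k}\tilde x_k)_k$. We call the $n_k$ its \emph{exponents}. By
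\eqref{RH}, the R-matrices act modulo $q$ by permuting the exponents. Normal
ordering means $n_1<\dots<n_r$.

\begin{proposition}\label{wedge}
The space $L(\bw^r)/qL(\bw^r)$ is a direct sum, over $B^r$, of copies of the
ordinary exterior power $\Lambda^r\Q[z^{\pm1}]$ in the exponents. In particular
the normally ordered wedges $G(b_1)\wedge\dots\wedge G(b_r)$ give a base of it.
Moreover $\wedge\circ R\equiv-\wedge$ on $L_\aff^{\otimes2}$ modulo every power
of $q$.
\end{proposition}

\begin{proof}
The lattice $N\cap L_\aff^{\otimes2}$ is stable under the Kashiwara operators,
and it contains $z^ju\otimes z^ku+z^ku\otimes z^ju$. So its reduction contains
all $R$-invariant vectors modulo $q$. Since $R$ fixes $N$, successive
approximation shows that this lattice is dense in the $R$-invariants of the
completion. This proves the last assertion.

It also shows that the reduction of $N_r\cap L_\aff^{\otimes r}$ contains the
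kernel of the antisymmetrizer in the exponents. Conversely, the R-matrices define
an action of $\mathfrak S_r$ on the completion of $L_\aff^{\otimes r}$, whose
antisymmetrizer kills $N_r\cap L_\aff^{\otimes r}$. Reducing modulo $q$ gives the
opposite inclusion.
\end{proof}

\section{Fock space}

\subsection{Ground state sequence}\label{s:ground}
Let $(\bo_k)_{k\in\Z}$ be normally ordered, with $\bo_{k+n_0}=z^{c_0}\bo_k$ for
some integers $n_0>0$ and $c_0$. Let $B(\F_m)$ be the set of normally ordered
sequences $p=(b_k)_{k\ge m}$ with $b_k=\bo_k$ for $k\gg0$. Put
$\deg p=\sum_k(\hgt\bo_k-\hgt b_k)$. We call $(\bo_k)$ a \emph{ground state
sequence} if the following holds.
\begin{description}
\item[(F)] For all $m$ and $E$, only finitely many $p\in B(\F_m)$ have
$\deg p\le E$.
\end{description}
We assume this for the rest of the section. Put $\vo_k=G(\bo_k)$ and
$\mathbf b_m=\bo_m\otimes\dots\otimes\bo_{m+n_0-1}$.

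\begin{lemma}\label{rigid}
\begin{enumerate}
\item No other normally ordered sequence $(b_k)_{k\in\Z}$ agrees with $(\bo_k)$
outside a finite set. In particular $H(\bo_k\otimes\bo_{k+1})=1$.
\item The classical weight of $\mathbf b_m$ is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The translates of such a sequence by the period would give infinitely many
elements of $B(\F_m)$ of the same degree. If $H(\bo_k\otimes\bo_{k+1})>1$,
replacing $\bo_k$ by $z\bo_k$ would give such a sequence.

(2) Otherwise $\langle h_i,\wt\mathbf b_m\rangle<0$ for some $i$, and
$\varepsilon_i(\bo_m\otimes\dots\otimes\bo_n)\to\infty$ as $n\to\infty$. For
given $j$ and large $n$, the operator $\te_i^j$ then acts on
$\bo_m\otimes\dots\otimes\bo_{n+1}$ without changing the last factor. This gives
an element of $B(\F_m)$ of degree $-j$ for every $j$, contrary to (F).
\end{proof}

The rest of this subsection uses only (2). Put
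$\sigma_i(m)=\varphi_i(\mathbf b_m)=\varepsilon_i(\mathbf b_m)$. By the tensor
product rule and periodicity,
\[
\sigma_i(m)=\max_{k\ge m}\Bigl(\varphi_i(\bo_k)+
\sum_{m\le j<k}\langle h_i,\wt\bo_j\rangle\Bigr),
\]
and the maximum may be taken over $k>m$. Hence
\begin{equation}\label{hw}
\sigma_i(m)=\langle h_i,\wt\bo_m\rangle+\sigma_i(m+1),\qquad
\varepsilon_i(\bo_m)\le\sigma_i(m+1).
\end{equation}
So we can choose $\lambda_m\in P^+$ with
$\langle h_i,\lambda_m\rangle=\sigma_i(m)$ and
$\lambda_m=\wt\bo_m+\lambda_{m+1}$. We make $B(\F_m)$ a crystal by computing on
$b_m\otimes\dots\otimes b_{n-1}\otimes u_{\lambda_n}$ for $n\gg0$, where
$u_\lambda\in B(\lambda)$ is the highest weight element. This is well defined by
\eqref{hw} and the equality $\varepsilon_i(\mathbf b_n)=\sigma_i(n)$. The
sequences with $H=1$ on all adjacent pairs form the subcrystal $\PP_m$.

\subsection{Definition of Fock space}
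Let $\overline\F_m=\varinjlim_r\bw^r$, with transition maps
$v\mapsto v\wedge\vo_{m+r}$, and let $L(\overline\F_m)=\varinjlim L(\bw^r)$. Write
$v\wedge\vac{m+r}$ for the image of $v\in\bw^r$, and give it the weight
$\wt v+\lambda_{m+r}$. Let $L(\hF_m)$ be the direct sum of the $q$-adic
completions of the weight spaces of $L(\overline\F_m)$, and put
$\hF_m=\hK\otimes L(\hF_m)$. The Fock space $\F_m$ of \cite{KMPY} is the image of
$\overline\F_m$ in $\hF_m$. The product
$\wedge:V_\aff\otimes\hF_{m+1}\to\hF_m$ preserves the lattices.

\begin{proof}[Proof of Theorem \ref{A} (1)]
Fix a sequence in $B$ with the tail of $(\bo_k)$, and normalize the exponents so
that $\bo_k$ has exponent $k$ for $k\gg0$. By Proposition~\ref{wedge}, its
contribution to $L(\overline\F_m)/qL(\overline\F_m)$ is the ordinary
semi-infinite wedge space in the exponents. So $B(\F_m)$ is a base of this
quotient. It is finite in each weight by (F). Since $L(\overline\F_m)$ is torsion
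free, the normally ordered wedges are a $\Q[[q]]$-base of $L(\hF_m)$.
\end{proof}

Let $\psi:\hF_m\to\hF_{m+n_0}$ multiply every factor by $z^{c_0}$, and put
\[
Th=\vo_m\wedge\dots\wedge\vo_{m+n_0-1}\wedge\psi(h).
\]
This operator, which also occurs in \cite[\S4.3]{KMPY}, preserves weights and the
lattice, and fixes $\vac m$.

\begin{lemma}\label{T}
Every $p\in B(\F_m)$ other than $\vac m$ is killed modulo $q$ by a power of $T$.
Hence $T^j$ converges, on each weight space, to an operator with image in
$\hK\vac m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rigid}~(1), we have $H(\bo_{m-1}\otimes b_m)\le0$. In $T^jp$ the
first $jn_0$ exponents are consecutive integers. The next exponent exceeds the
last of them by $H(\bo_{m-1}\otimes b_m)$. For large $j$ it therefore repeats one
of them, and the wedge vanishes modulo $q$. So $T$ is topologically nilpotent on
each weight space of $\hF_m/\hK\vac m$.
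\end{proof}

\begin{corollary}\label{op}
Let $C_m$ be operators of weight $\beta$ on the spaces $\hF_m$, with
$\|C_m\vac m\|$ bounded. Suppose that $C_m(v\wedge h)=tv\wedge C_{m+1}h$, where
$t=1$ or $t=t_i^{-1}$. If $\beta\ne0$, then $C_m=0$. If $\beta=0$ and $t=1$, then
$C_m$ is a scalar independent of $m$.
\end{corollary}

\begin{proof}
By Lemma~\ref{rigid}~(2),
$C_m\vac m=T^j\psi^{-j}C_{m+jn_0}\vac{m+jn_0}$. Letting $j\to\infty$ shows that
$C_m\vac m\in\hK\vac m$. The rest follows from the rule for $C_m(v\wedge h)$,
because the vectors $v\wedge\vac{m+r}$ span $\hF_m$.
\end{proof}

\subsection{$U_q(\g)$-module structure}
The operators $e_i,f_i$ are not uniformly bounded on the $\bw^r$, so it is not
clear that they pass to $\hF_m$. We therefore build a second model of $\hF_m$,
in which the transition maps are linear for
$U_i=\langle e_i,f_i,t_i^{\pm1}\rangle$. Iterated vertex operators are used in a
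similar spirit in \cite{DFJMN}.

\begin{proposition}\label{Ui}
For each $i$, the spaces $\hF_m$ have integrable $U_i$-module structures for
which $\wedge$ is $U_i$-linear and $(L(\hF_m),B(\F_m))$ is a crystal base.
\end{proposition}

\begin{proof}
Let $W_k$ be the irreducible $U_i$-module whose highest weight vector $w_k$ has
weight $\lambda_k$. By \eqref{hw}, there are lattice-preserving $U_i$-linear maps
\[
\phi_k:W_k\to V_\aff\otimes W_{k+1},\qquad
\phi_k(w_k)\equiv\bo_k\otimes w_{k+1}\pmod q .
\]
Choose them periodically in $k$. Let $\overline\G_m$ be the inductive limit of
the $\bw^r\otimes W_{m+r}$ along these maps. It is an integrable $U_i$-module,
with a lattice stable under $\te_i$ and $\tf_i$. Complete it weight by weight, as
before, to obtain $\G_m$.

Since $\varepsilon_i(\mathbf b_k)=\sigma_i(k)$, the composite of $n_0$ of the maps
$\phi$ sends $\tf_i^jw_k$ to $\tf_i^j\mathbf b_k\otimes w_{k+n_0}$ modulo $q$. So
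the subspaces $\bw^r\otimes w_{m+r}$ are cofinal modulo $q$. Therefore $\G_m$ has
the same reduction as $\hF_m$. This identification is compatible with $\wedge$,
with $\psi$, and with the Kashiwara operators on $B(\F_m)$.

The weight space $(\overline\G_m)_\mu$ and its lattice split as
$\bigoplus_jf_i^{(j)}(\ker e_i)_{\mu+j\alpha_i}$. By (F), the summands with
$j\gg0$ have zero reduction, so they vanish in the completion. On each other
summand, $e_i$ and $f_i$ are scalar multiples of $\te_i$ and $\tf_i$. Hence they
extend to $\G_m$. Thus $\G_m$ is an integrable $U_i$-module with crystal base
$B(\F_m)$, and $\wedge:V_\aff\otimes\G_{m+1}\to\G_m$ is $U_i$-linear.

It remains to identify $\G_m$ with $\hF_m$. By Lemma~\ref{T}, the operator $T$ on
$(\G_0)_{\lambda_0}$ has modulo $q$ the simple eigenvalue $1$, and its other
eigenvalues are $0$. Hensel's lemma gives $g\equiv\vac0$ with $Tg=\kappa g$ and
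$\kappa\equiv1$. Put $g_{jn_0}=\kappa^{-j}\psi^jg$ for $j\in\Z$. These vectors
extend to a family with $g_k=\vo_k\wedge g_{k+1}$ for all $k$. The map
$v\wedge\vac{m+r}\mapsto v\wedge g_{m+r}$ preserves the lattices, commutes with
$\wedge$, and is the identity modulo $q$. So it induces $\hF_m\simeq\G_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (2)]
Let $q^h$ act through the weights, and let $e_i,f_i$ act by
Proposition~\ref{Ui}. Their norms on a weight space are bounded in terms of the
lengths of the $i$-strings meeting it. For fixed $\beta$ they are therefore
bounded on $(\hF_m)_{\lambda_m+\beta}$, uniformly in $m$.

For $i\ne j$ the coproduct gives
$[e_i,f_j](v\wedge h)=t_i^{-1}v\wedge[e_i,f_j]h$. So $[e_i,f_j]=0$ by
Corollary~\ref{op}. A module that satisfies all the defining relations except
possibly the Serre relations, and is integrable for each $U_i$, also satisfies
the Serre relations \cite[Appendix B]{KMPY}. So $\hF_m$ is an integrable
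$U_q(\g)$-module.

Expand $e_i\vac m$ or $f_i\vac m$ by the coproduct over the first $n$ factors.
The remaining term tends to $0$ as $n\to\infty$, by Lemma~\ref{T}. Thus the
action is given by the semi-infinite coproduct.
\end{proof}

\subsection{The action of bosons}
For $n\ne0$ consider the series
\[
B_n\vac m=\sum_{k\ge m}\vo_m\wedge\dots\wedge\vo_{k-1}\wedge z^n\vo_k\wedge\vac{k+1}.
\]
Its term of index $k+n_0$ is $T$ applied to its term of index $k$, so it
converges by Lemma~\ref{T}. The rule
\begin{equation}\label{Bn}
B_n(v\wedge h)=z^nv\wedge h+v\wedge B_nh
\end{equation}
extends it to a map $\overline\F_m\to\hF_m$, because $z_1^n+\dots+z_r^n$
preserves $N_r$. This map preserves the lattices, so it defines an operator on
$\hF_m$.

\begin{proof}[Proof of Theorem \ref{A} (3)]
Corollary~\ref{op} applies to $[B_n,e_i]$, $[B_n,f_i]$ and $[B_n,B_{n'}]$. They
all vanish, except that $[B_n,B_{-n}]$ is a scalar $\gamma_n$. Modulo $q$, the
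$B_n$ act on each ordinary semi-infinite wedge space as the usual bosons. Hence
$\gamma_n\equiv n$.

Let $\HH_m=\bigcap_{n>0}\ker B_n$. The heights of the weights are bounded above,
so $\hF_m=\HH_m\otimes\hK[B_{-1},B_{-2},\dots]$. The projection onto $\HH_m$ is
\[
\Pi=\prod_{n>0}\sum_{k\ge0}\frac{(-1)^k}{k!\,\gamma_n^k}B_{-n}^kB_n^k .
\]
It is $U_q(\g)$-linear and preserves the lattice. Modulo $q$ it projects each
ordinary semi-infinite wedge space onto its vacuum. These vacua are exactly the
elements of $\PP_m$. So $\HH_m$ has the crystal base $\PP_m$. It is a direct sum
of irreducible integrable highest weight modules, and by \cite[Theorem 3]{K1} the
summands correspond to the highest weight elements of $\PP_m$.
\end{proof}

\section{Existence of ground state sequences}

\subsection{Perfect crystals}
Let $B$ be perfect of level $l$. A ground state sequence in the sense of
\cite{KMPY} satisfies
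\[
\langle c,\varepsilon(\bo_k)\rangle=l,\qquad
\varepsilon(\bo_k)=\varphi(\bo_{k+1}),\qquad H(\bo_k\otimes\bo_{k+1})=1 .
\]
It is periodic and its period has classical weight $0$. So the crystal $B(\F_m)$
is defined, and $\lambda_m$ has classical part $\varphi(\bo_m)$. The following
argument is that of \cite[Theorem 4.4.1]{KMN}.

\begin{proposition}\label{perf}
Such a sequence satisfies \emph{(F)}, and $\HH_m\simeq\hK\otimes V(\lambda_m)$.
\end{proposition}

\begin{proof}
Write $p\in B(\F_m)$ as $b_m\otimes p'$. It is of highest weight if and only if
$p'$ is so and $\varepsilon(b_m)\le\varphi(p')$. By perfectness and descending
induction, the highest weight elements are the sequences $(z^{-n_k}\bo_k)_k$ with
$(n_m,n_{m+1},\dots)$ a partition. Only $\vac m$ among them lies in $\PP_m$.

Each $\tf_i$ raises the degree by one. So for (F) it suffices to show that the
$\te_i$ take any $p$ to a highest weight element. We use induction on the number
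of initial factors needed to reach the tail. If $\te_ip'\ne0$, some power of
$\te_i$ takes $p$ to an element $b\otimes\te_ip'$. So we may assume that $p'$ is
of highest weight. From then on the $\te_i$ act only on $b_m$. They increase
$\hgt b_m$ and preserve $H(b_m\otimes b_{m+1})>0$. This inequality bounds
$\hgt b_m$, so the process stops.
\end{proof}

\subsection{A criterion}
Give each edge $(x,y)$ of the complete directed graph on $B\subset B_\aff$,
including loops, the weight $H(x\otimes y)$. Let $\bar H$ be the largest mean
weight of a cycle, and let $\Gamma$ be the union of the cycles of mean $\bar H$.
There is a potential $\pi:B\to\Q$ with
\begin{equation}\label{pot}
H(x\otimes y)\le\bar H+\pi(x)-\pi(y),\quad
\text{with equality exactly on the edges of }\Gamma .
\end{equation}
Indeed, the inequalities can be solved because no cycle has mean above $\bar H$,
and equality is then forced on $\Gamma$. The weight of an edge outside $\Gamma$
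can be raised slightly without changing $\bar H$, so some solution is strict on
that edge. Take the average of these solutions.

\begin{proposition}\label{crit}
If $\Gamma$ is a disjoint union of cycles, there is a ground state sequence.
\end{proposition}

\begin{proof}
Put $\rho(z^jx)=j-\pi(x)$. Then
$\hgt(z^jx)=\rho(z^jx)\hgt\delta+\chi(x)$ for a function $\chi$ on $B$. Choose a
cycle of $\Gamma$ on which the mean of $\chi$ is largest, and lift it to a
sequence $(\bo_k)$ with $H(\bo_k\otimes\bo_{k+1})=1$.

For $p=(b_k)\in B(\F_m)$ put $\epsilon_k=\rho(b_{k+1})-\rho(b_k)+\bar H-1$. These
numbers lie in a fixed discrete subgroup of $\Q$. By \eqref{pot} they are
nonnegative, and $\epsilon_k=0$ if and only if $H(b_k\otimes b_{k+1})=1$ and the
corresponding edge is in $\Gamma$. Let $J=\{k:\epsilon_k>0\}$. We have
\[
\deg p=\hgt\delta\sum_{k\in J}(k-m+1)\epsilon_k+\sum_k\bigl(\chi(\bo_k)-\chi(b_k)\bigr).
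\]
After the last element of $J$ we have $b_k=\bo_k$. The remaining indices form
$|J|$ intervals, on each of which $p$ follows a cycle of $\Gamma$ or has just one
term. By the choice of the cycle, the second sum is at least $-C|J|$ for a
constant $C$. The first term is at least a positive constant times $|J|^2$. So a
bound on $\deg p$ bounds $|J|$, and then bounds $J$ and the $\epsilon_k$. This
proves (F).
\end{proof}

\subsection{Kirillov--Reshetikhin crystals}
In nonexceptional types the KR crystals $B^{r,s}$ exist \cite{OS} and are simple
\cite{O}. Those that are not perfect are all of type $B^{(1)}$ or $C^{(1)}$
\cite[Theorem 1.2]{FOS}. So assume that $\g$ is untwisted and $B=B^{r,s}$.

We recall the identity $X=M$ for $B^{\otimes n}$, conjectured in \cite{HKOTY} and
proved for nonexceptional types in \cite{OSS}. Normalize $(\ |\ )$ so that long
roots have square length $2$, and put $\tau_a=2/(\alpha_a|\alpha_a)$ for
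$a\in I\setminus\{0\}$. For a finitely supported family
$\mathbf m=(m^{(a)}_j)_{j\ge1}$, put
\begin{gather*}
Q(\mathbf m)=\sum_{a,b,j,k}(\alpha_a|\alpha_b)\min(\tau_bj,\tau_ak)m_j^{(a)}m_k^{(b)},\\
c(\mathbf m)=\tfrac12Q(\mathbf m)-n\sum_k\min(s,k)m_k^{(r)},\qquad
P_j^{(a)}=-\partial c/\partial m_j^{(a)}.
\end{gather*}
Summed over all weights, the identity reads
\begin{equation}\label{XM}
\sum_pt^{D(p)}=\sum_{\mathbf m}t^{c(\mathbf m)}\prod_{a,j}
\begin{bmatrix}P_j^{(a)}+m_j^{(a)}\\ m_j^{(a)}\end{bmatrix}_t .
\end{equation}
Here $p$ runs over the classically highest elements of $B^{\otimes n}$, and
$\mathbf m$ over the nonnegative integer families with all $P_j^{(a)}\ge0$. The
Gaussian binomials are polynomials in $t$ with constant term $1$. The energy $D$
is constant on classical components, and in our conventions
$D(p)=-\sum_kkH(p_k\otimes p_{k+1})+O(n)$.

\begin{proposition}
If \eqref{XM} holds for all $n$, then $\Gamma$ is a disjoint union of cycles.
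\end{proposition}

\begin{proof}
Put $N_j^{(a)}=\sum_{k\ge j}m_k^{(a)}$. Then
\[
Q(\mathbf m)=\int_0^\infty\Bigl|\sum_a\tau_aN^{(a)}_{\lceil\tau_ax\rceil}\alpha_a\Bigr|^2dx
\ \ge\ \epsilon\sum_{a,j}\bigl(N_j^{(a)}\bigr)^2
\]
for some $\epsilon>0$. Setting $N_j^{(a)}=0$ for $j>s\tau_a$ does not increase
$c$, and it replaces $P_j^{(a)}$ by $P^{(a)}_{\min(j,s\tau_a)}$. So, on the convex
set of real $\mathbf m\ge0$ with all $P_j^{(a)}\ge0$, the function $c$ attains its
minimum. It does so at $n\mathbf m^0$, where $\mathbf m^0$ is rational,
independent of $n$, and supported on $j\le s\tau_a$. On this set
\[
c(\mathbf m)\ge c(n\mathbf m^0)+\tfrac12Q(\mathbf m-n\mathbf m^0).
\]
Take $n$ such that $n\mathbf m^0$ is integral. Then $\min D=c(n\mathbf m^0)$.

Fix $C$. We count the terms of \eqref{XM} with exponent at most $\min D+Cn$. For
these, $Q(\mathbf m-n\mathbf m^0)=O(n)$. So the $N_j^{(a)}$ with $j\le s\tau_a$
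take polynomially many values, and the others form partitions of size $O(n)$.
This leaves $e^{O(\sqrt n)}$ families $\mathbf m$, each with $O(\sqrt n)$ nonzero
entries.

Each binomial is bounded coefficientwise by $\prod_k(1-t^k)^{-1}$. Evaluating at
$t=e^{-n^{-1/4}}$, we see that each $\mathbf m$ contributes $e^{O(n^{3/4})}$
terms. Classical components have polynomial size. Hence only $e^{O(n^{3/4})}$
elements of $B^{\otimes n}$ satisfy $D\le\min D+Cn$.

By \eqref{pot} and summation by parts, $D(p)\ge-\bar Hn^2/2-O(n)$ for all $p$,
and $D(p)=-\bar Hn^2/2+O(n)$ for paths in $\Gamma$. So the number of paths of
length $n$ in $\Gamma$ does not grow exponentially. Every component of $\Gamma$
is strongly connected, and must therefore be a cycle.
\end{proof}

Together with Propositions~\ref{perf} and \ref{crit}, this proves
Theorem~\ref{B}.

\section{Commutation relations of the bosons}
In this section $B$ is perfect, and we identify $\HH_m$ with
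$\hK\otimes V(\lambda_m)$. We write $\doteq$ for equality up to a factor $cw^k$
with $c\ne0$.

\subsection{Vertex operator}
Define the $U_q(\g)$-linear map $\Phi:V_\aff\otimes\HH_{m+1}\to\HH_m$ by
$\Phi(v\otimes h)=\Pi(v\wedge h)$. It preserves the lattices. Modulo $q$ it sends
$b\otimes p$ to $b\wedge p$ if this sequence is in $\PP_m$, and to $0$ otherwise.

Such a map is unique up to a scalar (cf.\ \cite{DJO}). Indeed, it is determined
by the coefficient of $\vac m$ in $\Phi(v\otimes\vac{m+1})$. This linear form in
$v$ kills $\sum_if_i^{\sigma_i(m+1)+1}V_\aff$. The image of that subspace in $V$
has codimension at most $\#\{b\in B:\varepsilon(b)\le\varphi(\bo_{m+1})\}=1$.

For $v\in V$ put
\[
\Phi(w)(v\otimes h)=\sum_n\Phi(z^nv\otimes h)w^{-n},\qquad
\Omega(w)(v\otimes h)=\sum_nz^nv\wedge h\,w^{-n}.
\]
By \eqref{Bn}, $[B_n,\Omega(w)]=w^n\Omega(w)$. As in \cite[\S4.5]{KMPY}, this
gives
\begin{equation}\label{fact}
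\Omega(w)=\Phi(w)\otimes\exp\Bigl(\sum_{n>0}\frac{B_{-n}w^n}{\gamma_n}\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{B_nw^{-n}}{\gamma_n}\Bigr).
\end{equation}

\begin{lemma}\label{conv}
For $x\in V_\aff\otimes\HH_{m+1}$, we have $\Phi(z^nx)\to0$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
Put $\epsilon(x)=\limsup\|\Phi(z^nx)\|$. This seminorm is invariant under $z$ and
is not increased by the Kashiwara operators. Let $\epsilon_0\le1$ be its supremum
on the lattice, and let $x^\circ=\vo_m\otimes\vac{m+1}$.

For $n\ne0$ there is no highest weight element of weight $\lambda_m+n\delta$ in
$\PP_m$. So $\|\Phi(z^nx^\circ)\|=\max_i\|\Phi(z^n\te_ix^\circ)\|$. Since
$\|\te_ix^\circ\|\le|q|$, we get $\epsilon(x^\circ)\le|q|\epsilon_0$.

The crystal $B_\aff\otimes\PP_{m+1}$ is the disjoint union of the translates
$z^j\PP_m$, so it is generated by the $z^jx^\circ$. Therefore
$\epsilon_0\le\max(\epsilon(x^\circ),|q|\epsilon_0)$, and $\epsilon_0=0$.
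\end{proof}

Call a series $\sum C_nw^n$ of operators \emph{regular} on $|w|=r$ if
$\|C_n\|r^n$ is bounded and $\|C_nx\|r^n\to0$ for each $x$. A series that is
regular on two circles is regular on the closed annulus between them. It then
acts as a bounded operator on analytic functions on that annulus, that is,
convergent Laurent series, with values in the norm completion. Products and
inverses below are taken in this sense.

\subsection{Inversion}\label{s:dual}
Let $V^\vee$ be the dual vector space of $V$. Let $t_i$, $e_i$, $f_i$ act on it by
the transposes of $t_i^{-1}$, $q_i^{-1}t_ie_i$, $q_if_it_i^{-1}$ respectively. On
an $i$-string $v_k=f_i^{(k)}v_0$ $(0\le k\le n)$ this gives
\[
e_iv_{k-1}^*=q_i^{n-2k+1}[n-k+1]_i\,v_k^*\in[k]_i(1+qA)\,v_k^* .
\]
So the dual lattice and the dual base form a crystal base of $V^\vee$. Its
crystal is $B$ with the arrows reversed, and is again perfect. Also
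$V^{\vee\vee}=V$.

The antipode sends $e_i$ to $-t_ie_i$ and $f_i$ to $-f_it_i^{-1}$. Rescaling the
weight spaces therefore identifies the dual module $(V_w)^*$ with
$V^\vee_{\xi w}$.

The reversed sequence of duals of the $\bo_k$ is a ground state sequence for
$V^\vee$. Its vertex operators map $V^\vee_\aff\otimes\HH_m$ to $\HH_{m+1}$, up
to shifts of the weights by multiples of $\delta$. For $X\in\{V,V^\vee\}$ we
write $\Phi^X$ for any of the vertex operators of $X$. For special families,
inversion relations like the following are known from explicit two point
functions \cite{DFJMN,IIJMNT}.

\begin{proposition}\label{inv}
The series $\Phi^X(w)$ is regular and invertible on $|w|=1$. Its inverse, paired
with $(X_w)^*$, is $\doteq\Phi^{X^\vee}(\xi w)$. Consequently $\Phi^X(w)$ is
regular for $|\xi|\le|w|\le1$.
\end{proposition}

\begin{proof}
By symmetry we may take $X=V$ in the first two assertions. Regularity on $|w|=1$
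is Lemma~\ref{conv}. Modulo $q$, the operator $\Phi(w)$ is a bijection
$B\otimes\PP_{m+1}\to\PP_m$ multiplied by powers of $w$. So it is invertible.

The inverse is homogeneous. It commutes with the Kashiwara operators, which are
bounded, and hence its coefficients intertwine $U'_q(\g)$. Pairing it with
$(V_w)^*\simeq V^\vee_{\xi w}$ gives a nonzero vertex operator for $V^\vee$. By
uniqueness this is $\doteq\Phi^{V^\vee}(\xi w)$.

Thus $\Phi^{V^\vee}$ is regular on $|w|=|\xi|$ as well as on $|w|=1$.
Interchanging $V$ and $V^\vee$ gives the same for $\Phi^V$.
\end{proof}

\subsection{Exchange relations}
Let $\mathcal A$ be the annulus $1\le|w|\le|\xi|^{-1}$. An \emph{exchange factor}
for $(X,Y)$ on one of its boundary circles is an analytic function $s$ on that
circle such that, on one of the $\HH_m$,
\begin{equation}\label{ex}
\Phi^X(x)\Phi^Y(y)=s(w)\,\Phi^Y(y)\Phi^X(x)\,\tilde R_{XY}(w),
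\qquad w=y/x,\quad|y|=1 .
\end{equation}
By homogeneity it is enough to check this for $y=1$. On $|w|=1$ the products of
vertex operators are invertible, so there $s$ is unique and invertible. Put
\[
\vartheta(w)=\exp\sum_{n>0}\eta_nw^n,\qquad \eta_n=\frac1n-\frac1{\gamma_n}.
\]

\begin{lemma}\label{start}
The series $\vartheta$ converges on $|w|\le1$ and $\vartheta\equiv1\pmod q$. The
function
\[
s(w)=\frac{\vartheta(1/w)}{w\,\vartheta(w)\,d_{VV}(w)}
\]
is the exchange factor for $(V,V)$ on $|w|=1$, on every $\HH_m$.
\end{lemma}

\begin{proof}
Put $\theta(w)=(1-w)\vartheta(w)=\exp(-\sum_{n>0} w^n/\gamma_n)$. By
Proposition~\ref{wedge}, $\Omega(x)\Omega(y)=-\Omega(y)\Omega(x)R(w)$. Apply this
to $\HH_{m+2}$, project by $\Pi$, and use \eqref{fact}. We obtain
\[
\theta(w)\,\Phi(x)\Phi(y)=-\theta(1/w)\,\Phi(y)\Phi(x)R(w).
\]
Modulo $q^k$, the matrix coefficients of $R$ and of $\Phi(x)\Phi(y)$ are Laurent
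polynomials. The vacuum coefficient of $\Phi(x)\Phi(y)$ on
$\vo_m\otimes\vo_{m+1}$ is invertible. So $\theta(w)$ is congruent to
$\theta(1/w)$ times a Laurent polynomial, and is itself a polynomial modulo
$q^k$. Thus $\theta$ converges on $|w|\le1$.

Since $R(1)=1$, setting $w=1$ gives $\theta(1)=0$. So $\vartheta$ converges too,
and $\vartheta\equiv1$ because $\gamma_n\equiv n$. Dividing the relation by
$\theta(w)$ gives the formula for $s$.
\end{proof}

\begin{lemma}\label{moves}
\begin{enumerate}
\item If $s$ is an exchange factor for $(X,Y)$ on $|w|=1$, there is an exchange
factor $s'$ for $(Y^\vee,X)$ on $|w|=|\xi|^{-1}$ with
$s'(1/(\xi w))\doteq s(w)$.
\item An exchange factor on $|w|=|\xi|^{-1}$ extends to an analytic function
without zeros on $\mathcal A$, and this function is an exchange factor on
$|w|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rewrite \eqref{ex} as
\[
\Phi^Y(y)^{-1}\Phi^X(x)=s(w)\,(1\otimes\Phi^X(x))\,(\tilde R_{XY}(w)\otimes1)\,
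(1\otimes\Phi^Y(y)^{-1}),
\]
and pair with $(Y_y)^*$. By Proposition~\ref{inv} this gives an exchange relation
for $\Phi^{Y^\vee}(\xi y)$ and $\Phi^X(x)$. Its matrix is, up to a monomial,
$s(w)$ times a partial transpose of $\tilde R_{XY}(w)$. This partial transpose is
an intertwiner whose entries are Laurent polynomials without a common zero. So it
is $\doteq\tilde R_{Y^\vee X}(1/(\xi w))$.

(2) Put $y=1$. Then \eqref{ex} becomes
\[
s(w)\,(1\otimes\Phi^X(x))\,(\tilde R_{XY}(w)\otimes1)
=\Phi^Y(1)^{-1}\,\Phi^X(x)\,(1\otimes\Phi^Y(1)).
\]
By Proposition~\ref{inv}, the right hand side is regular for $w\in\mathcal A$.

A matrix coefficient of $\Phi^X(x)$ between weight vectors is a power of $x$
times a constant linear form on $X$. These forms span the dual space of $X$, as
one sees modulo $q$. So the entries of $s\tilde R_{XY}$ are analytic on
$\mathcal A$. The entries of $\tilde R_{XY}$ generate the unit ideal of
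$K[w^{\pm1}]$, so $s$ is analytic on $\mathcal A$, and the identity holds
throughout.

Finally, $\Phi^X(x)\ne0$ at every point and $\Phi^Y(1)$ is invertible. So the
right hand side never vanishes, and $s$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Start with the factor $s$ of Lemma~\ref{start}. Lemma~\ref{moves} gives an
exchange factor $s_1$ for $(V^\vee,V)$, invertible on $\mathcal A$, with
$s_1(1/(\xi w))\doteq s(w)$. In particular $s$ extends to an invertible function
on $\mathcal A$. Since $R_{VV^\vee}R_{V^\vee V}=1$, the function
\[
s_2(w)=\bigl(s_1(1/w)\,d_{V^\vee V}(1/w)\,d_{VV^\vee}(w)\bigr)^{-1}
\]
is an exchange factor for $(V,V^\vee)$ on $|w|=1$. Apply Lemma~\ref{moves} to
$s_2$. The result is an exchange factor for $(V,V)$ on $|w|=1$, so it equals $s$.
Hence $s(1/(\xi w))\doteq s_2(w)$, that is,
\begin{equation}\label{fe}
s(1/(\xi w))\,s(w/\xi)\,d_{V^\vee V}(1/w)\,d_{VV^\vee}(w)\doteq1\qquad(|w|=1).
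\end{equation}

An invertible analytic function on a closed annulus has the form $cw^k(1+f)$ with
$|f|<1$. So $s\doteq\exp\sum_{n\ne0}\ell_nw^n$ on $\mathcal A$, with unique
coefficients $\ell_n$. Put $D_n=\sum_jc_j^{\,n}$ and
$D_n^\vee=\sum_j(c_j^\vee)^n$. For $n>0$, Lemma~\ref{start} and
Corollary~\ref{poles} give
\[
\ell_{-n}=\eta_n,\qquad \ell_n=D_n/n-\eta_n .
\]
The coefficient of $w^n$ in the logarithm of \eqref{fe} gives
$\xi^n\ell_{-n}+\xi^{-n}\ell_n=D_n^\vee/n$. Therefore
\[
n\eta_n=\frac{D_n-\xi^nD_n^\vee}{1-\xi^{2n}},
\]
which is the stated formula. In particular $\gamma_n\in K$.

Next, $\Phi$ is the unique intertwiner with
$\Phi(\vo_m\otimes\vac{m+1})=\vac m$. Applying a $K$-linear retraction
$\hK\to K$ to its matrix coefficients gives another such intertwiner, so $\Phi$
is defined over $K$. By \eqref{fact}, $\F_m$ is then contained in the $K$-form
$V(\lambda_m)\otimes\Q[B_{-1},B_{-2},\dots]$ of $\hF_m$. It contains the normally
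ordered wedges, which are a base of $\hF_m$. Comparing dimensions in each weight
completes the proof.
\end{proof}

\subsection{Examples}
For the vector representation of type $A^{(1)}$ we have $d_{VV}=1-q^2w$ and
$d_{VV^\vee}=1-\xi w$. So $\gamma_n=n(1-\xi^{2n})/(1-q^{2n})$, as in \cite{KMS}.

If $V^\vee\simeq V$, Theorem~\ref{C} becomes
\[
\frac n{\gamma_n}=1-\frac{\sum_jc_j^{\,n}}{1+\xi^n}.
\]
The modules of \cite{KMPY} have the following well-known denominators, with $p$
as in \cite[\S6]{KMPY}.
\[
\begin{array}{l|l}
\text{type}&d_{VV}(w)\\ \hline
A^{(2)}_{2r},\ B^{(1)}_r,\ A^{(2)}_{2r-1},\ D^{(1)}_r,\ \text{level }1&(1-p^2w)(1-\xi w)\\
D^{(2)}_{r+1},\ \text{level }1&(1-p^2w^2)(1-\xi^2w^2)\\
A^{(1)}_1,\ \text{level }l&(1-q^2w)(1-q^4w)\cdots(1-q^{2l}w)
\end{array}
\]
Substituting them gives back the three formulas for $\gamma_n$ in
\cite[\S\S6--7]{KMPY}.

Finally, take the level one perfect modules of types $E_7^{(1)}$ and $E_8^{(1)}$,
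whose Fock space crystals are described in \cite{La}. By \cite{F}, the $c_j$ are
$q^2,q^{10},q^{18}$ in the first case and $q^2,q^{12},q^{20},q^{30}$ in the
second. Hence
\[
\gamma_n=n\,\frac{1+q^{18n}}{1-q^{2n}-q^{10n}}\quad(E_7^{(1)}),\qquad
\gamma_n=n\,\frac{1+q^{30n}}{1-q^{2n}-q^{12n}-q^{20n}}\quad(E_8^{(1)}).
\]

\end{document}
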